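\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\makeatletter \@addtoreset{equation}{section} \makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}
\newcommand{\im}{{\rm i}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\dv}{{\rm div}\,}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Rigidity of Pseudo-supersymmetric AdS Spaces:\\
No Bubbling or Less-bubbling outside the Critical Dimensions}

\vspace{25pt}
\underline{ABSTRACT}
\end{center}

L\"u and Wang introduced a pseudo-Killing spinor equation for gravity with an $n$-form flux in $D$ dimensions. They found bubbling AdS spaces for $(D,n)=(10,5)$, and asked whether ``less-bubbling'' spaces exist for $(8,4)$. We solve the problem for all $n\ge3$ and $D\ge n+2$. We assume that the flux wraps a round $S^{n-2}$ and that there is one pseudo-Killing spinor with non-zero scalar bilinear. These conditions are those of the $\frac12$-, $\frac14$- and $\frac18$-BPS bubbling constructions. Unless $(D,n)$ is $(10,5)$, $(11,4)$ or $(11,7)$, we show that every analytic solution in which the sphere collapses smoothly has covariantly constant flux. It is then locally a Freund--Rubin product or a null analogue of one. When a second round sphere is present, the same conclusion holds without analyticity or boundary conditions. We also give the general solution of the non-linear droplet equation in $D=8$: the droplet is bounded by a circle or a line.

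\newpage
\tableofcontents
\newpage

\section{Introduction}

In the AdS/CFT correspondence \cite{mald}, heavy states of the boundary theory can be described by smooth geometries. The best understood examples are the bubbling spaces of Lin, Lunin and Maldacena (LLM) \cite{llm}. They are labelled by droplets in a plane, on which one of two spheres shrinks to a point. Generalisations with less supersymmetry, which keep only one of the spheres, were studied in \cite{gkw,chen}. All these solutions were found by solving Killing spinor equations.

L\"u and Wang \cite{lw} asked how much of this survives in a theory that has no supersymmetric extension. They wrote a pseudo-Killing spinor equation for gravity coupled to an $n$-form in any dimension $D$, and showed that its integrability imposes quadratic constraints on the flux. For $(D,n)=(10,5)$ they satisfied the constraints and obtained solutions with arbitrary droplets. For $(D,n)=(8,4)$ one constraint remained, in the form of a non-linear equation for the droplet function. They suggested that special droplets might solve it, and left this as an open problem. They also raised the question of bubbling with fewer pseudo-Killing spinors.

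The same non-linear equation had appeared in the $S^k\times S^k$ reductions of Liu, Vaman and Wen \cite{lvw}. Those authors found the vacuum and the plane wave, and noted that their search was not exhaustive. In six dimensions the equation can be avoided by adding an off-diagonal metric component \cite{lv,mm}. Later work on pseudo-supersymmetry, such as \cite{lpw1,lpw2}, removed the quadratic constraints by passing to special theories with a dilaton. We know of no classification in the theory of \cite{lw} itself.

In this paper we obtain such a classification, for all $n\ge3$ and $D\ge n+2$. Section 2 reduces the theory on the sphere wrapped by the flux and states our two theorems. The remaining $D-n+2$ directions are arbitrary, and the spinor is not required to be pure.

In section 3 we show that the spinor equation makes the flux closed after multiplication by a certain power of the sphere radius. This is the analogue of a property of the geometries of Gauntlett and Kim \cite{gk}. The Bianchi identity requires a different power, except for three pairs $(D,n)$. For all other pairs the flux must therefore be decomposable.

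In section 4 we study the locus where the sphere collapses. Two Bochner identities combine there into a vanishing sum of squares, and this determines the whole solution. Section 5 treats solutions with a second sphere, for which a purely local argument suffices. In section 6 we return to $D=8$ and solve the non-linear equation of \cite{lw,lvw} directly. We conclude in section 7. Appendices A and B contain the gamma-matrix calculations.

\section{The theory and pseudo-Killing spinors}

\subsection{Reduction on the wrapped sphere}

The Lagrangian is
\begin{equation}
{\cal L}=\sqrt{-g}\Big(R-\frac1{2\,n!}F_{(n)}^2\Big)\,,\qquad n\ge3\,,\quad D\ge n+2\,.
\end{equation}
We use the parameters
\begin{equation}
p=n-2\,,\qquad \alpha=\frac1{n-1}\,,\qquad \beta=\frac1{D-n-1}\,,\qquad
\Delta=\frac2{\alpha+\beta}\,,
\end{equation}
where $\Delta$ is the same as in \cite{lw}. The condition $\Delta=4$ reads $(n-3)(D-n-3)=4$. Its solutions are the {\it critical} pairs
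\begin{equation}
(D,n)=(10,5)\,,\quad(11,4)\,,\quad(11,7)\,.\label{critical}
\end{equation}

For a $k$-form $\omega$ we write $\Gamma(\omega)=\frac1{k!}\omega_{M_1\cdots M_k}\Gamma^{M_1\cdots M_k}$, and we identify vectors with 1-forms. The pseudo-Killing spinor equation of \cite{lw} is
\begin{equation}
\nabla_M\eta+\frac{\varpi\sqrt\Delta}4\Big[\alpha\,\Gamma(\iota_MF_{(n)})-\beta\,\Gamma(e_M\wedge F_{(n)})\Big]\eta=0\,,
\qquad \varpi=\im^{[(n+1)/2]}\,.\label{kse}
\end{equation}
We consider configurations
\begin{equation}
ds^2=g_{\mu\nu}dx^\mu dx^\nu+a^2d\Omega_p^2\,,\qquad
F_{(n)}=\frac2{\sqrt\Delta}\,F\wedge a^p\,\Omega_p\,.\label{ansatz}
\end{equation}
Here $(M,g)$ is a connected Lorentzian manifold of dimension $D-p$, $a>0$ is a function on $M$, $F$ is a 2-form on $M$, and $\Omega_p$ is the volume form of the unit sphere. Define
\begin{equation}
u=\alpha a\,,\qquad V=da\,,\qquad P_{\mu\nu}=F_{\mu\rho}F_\nu{}^\rho\,,\qquad
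\kappa=-\tfrac12F_{\mu\nu}F^{\mu\nu}\,.
\end{equation}
The field equations become
\begin{gather}
d(a^pF)=0\,,\qquad\nabla^\mu F_{\mu\nu}=0\,,\label{maxwell}\\
\Ric=\frac pa\,\nabla\nabla a+(\alpha+\beta)P+\beta\kappa\,g\,,\label{einstein}\\
a\,\Box a+(p-1)(V^2-1)=\alpha\kappa\,a^2\,.\label{sphere}
\end{gather}

For $p\ge2$, every solution of (\ref{kse}) decomposes into Killing spinors of $S^p$. For $p=1$ we take $\eta$ to have momentum $\pm\frac12$ on the circle; any non-zero momentum can be brought to this value locally by rescaling $a$. As shown in appendix A, after possibly reversing the sign of $F$, each component of $\eta$ is a Dirac spinor $\epsilon$ on $M$ satisfying
\begin{gather}
\big[\gamma(V)-\im u\,\gamma(F)\big]\epsilon=\epsilon\,,\label{alg}\\
\nabla_\mu\epsilon={\cal A}_\mu\epsilon\,,\qquad
{\cal A}_\mu=\tfrac\im2\big[\alpha\,\gamma(\iota_\mu F)-\beta\,\gamma(e_\mu\wedge F)\big]\,.\label{diff}
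\end{gather}

Let $\langle\ ,\ \rangle$ be the Dirac product, for which the $\gamma_\mu$ are anti-self-adjoint, and write $\langle X\rangle=\langle\epsilon,X\epsilon\rangle$. We need the real bilinears
\begin{equation}
S=\langle1\rangle\,,\quad K_\mu=\im\langle\gamma_\mu\rangle\,,\quad
Y_{\mu\nu}=\im\langle\gamma_{\mu\nu}\rangle\,,\quad
T_{\mu\nu}=\tfrac12F^{\rho\sigma}\langle\gamma_{\mu\nu\rho\sigma}\rangle\,.
\end{equation}
The ratio $S/u$ is constant (appendix B). {\it We assume throughout that $S\ne0$.} This is the case in the bubbling constructions, where $S$ is proportional to the radius of the wrapped sphere; in \cite{lw} it is the bilinear $f_2$. We normalise $\epsilon$, and choose the sign of the Dirac product, so that $S=u$.

\subsection{Solutions with parallel flux}

Let $h$ be a Lorentzian metric in $D-n+1$ dimensions with a non-zero 1-form $\ell$, such that
\begin{equation}
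\nabla^h\ell=0\,,\qquad h^{-1}(\ell,\ell)=-\kappa\,,\qquad
\Ric(h)=\beta(\ell\otimes\ell+\kappa h)\,.\label{data}
\end{equation}
Then $\kappa$ is constant. Consider
\begin{equation}
g=h+\frac{da^2}{1+\kappa u^2}-u^2\,\ell\otimes\ell\,,\qquad F=da\wedge\ell\,.\label{model}
\end{equation}
For $\kappa\ne0$ we have locally $\ell=dt$ and $h=-dt^2/\kappa+g_X$, with $\Ric(g_X)=\beta\kappa g_X$. The $D$-dimensional space is then a Freund--Rubin solution \cite{fr}. It is AdS$_n\times X$ for $\kappa>0$, and $X\times S^n$ with $X$ Lorentzian for $\kappa<0$.

For $\kappa=0$ the metric is $h+d\vec x^{\,2}-\alpha^2\vec x^{\,2}\ell\otimes\ell$ with $\vec x\in{\mathbb R}^{n-1}$, and the flux is proportional to $\ell\wedge d^{n-1}x$. The Ricci tensor is $(\alpha+\beta)\ell\otimes\ell$, as required. In all three cases (\ref{model}) solves the field equations, and $F_{(n)}$ is covariantly constant.

We shall prove the following two statements. Both concern a solution of (\ref{maxwell})--(\ref{sphere}) with a spinor satisfying (\ref{alg}), (\ref{diff}) and $S\ne0$.

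\head{Theorem 1.}{\it Let $\Delta\ne4$. Suppose that the solution is real analytic and that $S^p$ collapses analytically on some locus $a=0$. Then $\nabla F_{(n)}=0$, and on the dense set where $da\ne0$ the solution is locally of the form (\ref{model}).}

\head{Theorem 2.}{\it Let $\Delta\ne4$. Suppose that $g=g'+b^2d\Omega_s^2$ for some $s\ge1$, where $g'$, $a$, $b$ and $F$ are defined on the base $M'$. If $s=1$, suppose that $\epsilon$ has a definite non-zero momentum on the circle. Then the conclusion of Theorem 1 holds for every smooth local solution. If $\dim M'=4$, the solution is locally AdS$_n\times S^{D-n}$, AdS$_{D-n}\times S^n$ or the plane wave}
\begin{equation}
ds^2=-2dx^+dx^--(\alpha^2\vec x^{\,2}+\beta^2\vec y^{\,2})(dx^+)^2+d\vec x^{\,2}+d\vec y^{\,2}\,,\label{wave}
\end{equation}
{\it with $\vec x\in{\mathbb R}^{n-1}$ and $\vec y\in{\mathbb R}^{D-n-1}$.}

\medskip
The restriction $\Delta\ne4$ is sharp. For $(10,5)$ the bubbling solutions of \cite{lw} violate both conclusions. For $(11,4)$ and its Hodge dual $(11,7)$ the same is true of the M-theory solutions of \cite{llm}, whose Chern--Simons source $F_{(4)}\wedge F_{(4)}$ vanishes.

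The condition $S\ne0$ is also needed. The multi-centre magnetic branes of \cite{lw}, with centres on a 2-plane, have the form (\ref{ansatz}) and a collapsing sphere, but their flux is not parallel.

\section{The Bianchi identity and the critical dimensions}

\subsection{The flux is decomposable}

In appendix B we derive from (\ref{alg}) and (\ref{diff}) that $K$ is time-like and that
\begin{gather}
F_{\mu\nu}K^\nu=V_\mu\,,\qquad\nabla_\mu K_\nu=-\alpha uF_{\mu\nu}-\beta T_{\mu\nu}\,,\label{bil1}\\
uT=u^2F+Y-K\wedge V\,,\qquad u\,dY=(\alpha-2\beta)\,V\wedge Y\,.\label{bil2}
\end{gather}
In particular $K$ is a Killing vector and $K\cdot V=0$.

Put $\lambda=2\beta/\alpha$. Since $du=\alpha V$, these identities give
\begin{equation}
d(u^{\lambda-1}Y)=0\,,\qquad
d(u^\lambda K)=-2(\alpha+\beta)u^{\lambda+1}F-2\beta u^{\lambda-1}Y\,.
\end{equation}
Hence $d(u^{\lambda+1}F)=0$. The Bianchi identity requires $d(u^pF)=0$, and $p-\lambda-1=(1-4/\Delta)/\alpha$. It follows that
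\begin{equation}
(\Delta-4)\,V\wedge F=0\,.\label{key}
\end{equation}
A special case is the observation of \cite{lvw} that the Bianchi identity of the $S^k\times S^k$ reduction fails by a term proportional to $k-3$.

From now on $\Delta\ne4$, so that $V\wedge F=0$ and $dF=0$. If $V$ vanished on an open set, the spinor equations would give $u^2\kappa=-\beta/(\alpha+\beta)$ there (appendix B). On the other hand (\ref{sphere}) would give $u^2\kappa=2\alpha-1$. These values agree only if $\Delta=4$.

We may therefore work on the dense open set where $V\ne0$. There $V$ is space-like, because it is orthogonal to $K$. We obtain
\begin{equation}
F=V\wedge\ell\,,\qquad \ell\cdot V=0\,,\qquad\ell\cdot K=1\,,\qquad
\iota_VT=\iota_\ell T=0\,.\label{simple}
\end{equation}
The square of the operator in (\ref{alg}) is now the scalar $V^2-\kappa u^2$. Thus
\begin{equation}
V^2=1+\kappa u^2\,,\qquad\kappa=-V^2\ell^2\,,\qquad
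P=\ell^2\,V\otimes V+V^2\,\ell\otimes\ell\,.\label{norm}
\end{equation}

\subsection{A Bochner identity}

The deviation of a solution from (\ref{model}) is measured by the symmetric tensor
\begin{equation}
U=\nabla\nabla a+\alpha uP\,.
\end{equation}
Equations (\ref{sphere}) and (\ref{norm}) give $\Box a=2\alpha\kappa u$ and $PV=-\kappa V$. Differentiating $K\cdot V=0$ and using (\ref{bil1}) gives $(\nabla\nabla a)K=-\alpha uV^2\ell=-\alpha uPK$. Together with the gradient of (\ref{norm}), we have
\begin{equation}
{\rm tr}\,U=0\,,\qquad UK=0\,,\qquad UV=\tfrac12u^2\nabla\kappa\,.\label{Ualg}
\end{equation}
Since $UK=0$ and $K$ is time-like, $|U|^2=U_{\mu\nu}U^{\mu\nu}$ is positive unless $U=0$.

As $F$ is closed and co-closed, $\dv P=-\frac12\nabla\kappa$. Taking the divergence of $PV=-\kappa V$ and using $|P|^2=2\kappa^2$, we find
\begin{equation}
U\cdot P\equiv U_{\mu\nu}P^{\mu\nu}=-\tfrac12V\cdot\nabla\kappa\,.\label{UP}
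\end{equation}
Next, $\dv U=\nabla\Box a+\Ric(V)+\alpha\,\dv(uP)$. By (\ref{einstein}) and $p\alpha=1-\alpha$, the three terms are
\[
2\alpha^2\kappa V+2\alpha u\nabla\kappa\,,\qquad
-\alpha^2\kappa V+\tfrac12(1-\alpha)u\nabla\kappa\,,\qquad
-\alpha^2\kappa V-\tfrac12\alpha u\nabla\kappa\,.
\]
Their sum is
\begin{equation}
\dv U=(\alpha+\tfrac12)\,u\nabla\kappa\,.\label{divU}
\end{equation}
The divergence of the last equation in (\ref{Ualg}) then gives the Bochner identity
\begin{equation}
\tfrac12u^2\,\Box\kappa-\tfrac12(1+\alpha)\,u\,V\cdot\nabla\kappa=|U|^2\,.\label{bochner}
\end{equation}
Finally, the derivative of (\ref{alg}), computed in appendix B, is
\begin{equation}
\big[\gamma(U_\mu)-\im u\,\gamma(\nabla_\mu F)\big]\epsilon=0\,,\label{dalg}
\end{equation}
where $U_\mu$ is the 1-form $U_{\mu\nu}dx^\nu$.

\head{Lemma.}{\it If $U=0$, then $\nabla F_{(n)}=0$ and the solution is locally (\ref{model}).}

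\smallskip
When $U=0$, the vector $\nabla_\mu V$ lies in the span of $V$ and $\ell$. Hence $\nabla_\mu F=V\wedge\xi_\mu$ with $\xi_\mu\perp V$, and (\ref{dalg}) gives $\gamma(\xi_\mu)\epsilon=0$. A real vector that annihilates a spinor with $S\ne0$ is zero, so $\nabla F=0$. Together with $V\wedge F=0$, this is the statement $\nabla F_{(n)}=0$. In particular $\kappa$ is constant.

Differentiating $V^2\ell=\iota_VF$ gives $\nabla_\mu(V^2\ell_\nu)=\alpha\kappa uF_{\mu\nu}$. Thus $d\ell=0$, and $\ell$ is parallel on each level set of $a$. In coordinates adapted to the gradient flow of $a$ we have $g=da^2/V^2+g_a$, and $\ell$ is independent of $a$. The equation $U=0$ says that $\partial_ag_a=-2\alpha u\,\ell\otimes\ell$, which integrates to (\ref{model}). The Einstein equations give the last condition in (\ref{data}). This proves the lemma.

\section{No bubbling with a collapsing sphere}

We now prove Theorem 1. Let $M_0$ be the locus $a=0$, and let $r$ be the distance from it. Regularity of the $D$-dimensional fields means that
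\begin{gather}
g=dr^2+h_0+h_2r^2+\cdots\,,\qquad a=r+a_3r^3+\cdots\,,\nonumber\\
F=dr\wedge(\ell_0+\ell_2r^2+\cdots)+B_1r+B_3r^3+\cdots\,,\label{series}
\end{gather}
where the coefficients are tensors on $M_0$. The vector $V$ is the unit normal at $M_0$, so the results of section 3 hold nearby, and $\ell=\ell_0$ on $M_0$.

The spinor obeys the linear system (\ref{diff}), whose coefficients are regular at $r=0$. It therefore extends to $M_0$ and does not vanish there. On $M_0$ the vector $K$ is tangent, non-zero and causal, but it may be null. Also $\gamma(V)\epsilon=\epsilon$ there.

\subsection{A sum of squares}

Write $\kappa=\kappa_0+\kappa_2r^2+\cdots$. The tangential components of $U$ are odd in $r$, and the others are $O(r^2)$ by (\ref{Ualg}). Hence
\[
Q=\lim_{r\to0}\,U/u
\]
is a symmetric tensor on $M_0$ with $QK=0$. The limit of (\ref{UP}) is $Q(\ell,\ell)=-\kappa_2/\alpha$. Dividing (\ref{bochner}) by $u^2$ and taking the limit, we obtain
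\begin{equation}
\tfrac12\Box_0\kappa_0+Q(\ell,\ell)=|Q|^2\,,\label{first}
\end{equation}
where $\Box_0$ is the d'Alembertian of $h_0$.

There is a second identity, intrinsic to $M_0$. The equation $dF=0$ and the normal component of the Maxwell equation show that $\ell$ is closed and co-closed on $M_0$. Thus $\xi=\nabla^{h_0}\ell$ is symmetric and traceless. Differentiating $\ell\cdot K=1$ and using (\ref{bil1}) and (\ref{simple}) gives $\xi K=0$.

The hypersurface $M_0$ is totally geodesic. Its normal sectional curvatures are given by $-h_2=-\lim\nabla\nabla a/a$. The Gauss equation and (\ref{einstein}) therefore yield
\begin{equation}
\Ric(h_0)=Q+\beta(\ell\otimes\ell+\kappa_0h_0)\,.\label{ric0}
\end{equation}
Since $\ell^2=-\kappa_0$, we have $\Ric(h_0)\ell=Q\ell$. Bochner's formula for the harmonic form $\ell$ becomes
\begin{equation}
-\tfrac12\Box_0\kappa_0-Q(\ell,\ell)=|\xi|^2\,.\label{second}
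\end{equation}
Adding (\ref{first}) and (\ref{second}), we arrive at
\begin{equation}
|Q|^2+|\xi|^2=0\,.\label{squares}
\end{equation}
Both terms are non-negative, because $Q$ and $\xi$ annihilate the causal vector $K$. We claim that $Q=\xi=0$ on an open subset of $M_0$.

\head{Case 1: $K$ is time-like somewhere on $M_0$.}Near such a point the norms in (\ref{squares}) are definite, and the claim follows.

\head{Case 2: $K$ is null on $M_0$.}Write $X\simeq X'$ when $X-X'$ is proportional to $K$. Equation (\ref{squares}) now implies
\begin{equation}
\xi=K\otimes\omega+\omega\otimes K\,,\qquad Q=K\otimes\omega'+\omega'\otimes K\,,
\qquad\omega,\omega'\perp K\,.
\end{equation}
Thus $\xi\ell\simeq\omega$ and $Q\ell\simeq\omega'$. A null current satisfies $\gamma(K)\epsilon=0$. Any other real vector annihilating $\epsilon$ is null and orthogonal to $K$, and hence proportional to $K$.

Put $JX=\iota_XT$. For $X$ tangent to $M_0$ we have
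\[
\nabla_XK=-\beta JX\,,\qquad
{\cal A}_X\epsilon=\tfrac\im2\big[-\alpha\,X\cdot\ell+\beta\,\gamma(X\wedge\ell)\big]\epsilon\,.
\]
Differentiating $\gamma(K)\epsilon=0$ along $X\perp K$, and using $K\cdot\ell=1$, gives
\begin{equation}
\gamma(JX+\im X)\,\epsilon=0\,.\label{cplx}
\end{equation}
It follows that $JX\perp K$ and $(JX)^2=X^2$. So $T$ is non-degenerate on the space $K^\perp/K$, whose dimension is $D-n-1\ge1$.

We now compute $\omega'$ in two ways. First, contract (\ref{dalg}) with $\ell$, divide by $u$ and let $r\to0$. Since $\nabla_\ell F=V\wedge\xi\ell$ on $M_0$, the result is $\gamma(\omega'+\im\omega)\epsilon=0$. Comparison with (\ref{cplx}) gives $\omega'\simeq J\omega$.

Second, $\dv\xi=\Ric(h_0)\ell=Q\ell\simeq\omega'$. The vector $K$ preserves $g$, $a$ and $F$, so $[K,\omega]=0$. Therefore $\dv\xi\simeq2\nabla_\omega K=-2\beta J\omega$.

The two results give $(1+2\beta)J\omega\simeq0$, and hence $\omega\simeq0$. Thus $\xi=c\,K\otimes K$ for some function $c$, and $d\kappa_0=-2\xi\ell=-2cK$. The identity $K\wedge d\,d\kappa_0=0$ reads $c\,K\wedge T=0$. By non-degeneracy $c=0$, and so $\xi=0$. Then $Q\ell=\dv\xi=0$, which gives $\omega'=0$. This proves the claim.

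\subsection{Extension away from the collapse}

By (\ref{ric0}) and the claim, the pair $(h_0,\ell_0)$ satisfies (\ref{data}) on an open set. The corresponding solution (\ref{model}) has an expansion (\ref{series}) with the same leading terms as ours.

These leading terms determine the whole expansion. Suppose that $h_{2k-2}$, $a_{2k-1}$, $\ell_{2k-2}$, $B_{2k-3}$ and all lower coefficients are known, for some $k\ge1$. Consider in turn the Bianchi identity, the tangential Einstein equations, equation (\ref{sphere}) and the tangential Maxwell equations. They express, respectively,
\begin{gather*}
(p+2k-1)\,B_{2k-1}\,,\qquad k(p+2k-1)\,h_{2k}\,,\\
2(2k+1)(p+k-1)\,a_{2k+1}\,,\qquad 2k\,\ell_{2k}
\end{gather*}
in terms of coefficients already found. None of the numerical factors vanishes.

By analyticity our solution coincides with (\ref{model}) near a point of $M_0$. Thus $U=0$ on an open set, and hence everywhere. The lemma completes the proof of Theorem 1.

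Note that $h$ in (\ref{model}) does not depend on $a$. A solution covered by the theorem that approaches AdS$_n\times S^{D-n}$ at large $a$ is therefore locally that vacuum.

\section{No bubbling with two spheres}

We turn to Theorem 2. In this section the free index $\mu$ is tangent to $M'$. We put $v=\beta b$ and $W=db$.

Let $\widetilde{\cal N}$ be $2/s$ times the Dirac operator of the unit $S^s$. It commutes with $\nabla_\mu$ and anticommutes with $\gamma_\mu$. As in appendix A, the components of (\ref{diff}) along $S^s$ give
\begin{equation}
{\cal B}\epsilon=-\widetilde{\cal N}\epsilon\,,\qquad
{\cal B}=\gamma(W)+\im v\,\gamma(F)\,,\qquad\widetilde{\cal N}^2\epsilon=-\epsilon\,.\label{alg2}
\end{equation}
For $s=1$ we have rescaled $b$ to normalise the momentum.

Applying $\widetilde{\cal N}$ once more gives $[-\gamma(W)+\im v\gamma(F)]{\cal B}\epsilon=-\epsilon$. Since $\gamma(F)^2=\kappa$, this is
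\[
\im\gamma(Z)\epsilon=c\,\epsilon\,,\qquad Z=2v\,\iota_WF\,,\qquad c=1-W^2-\kappa v^2\,.
\]
Squaring gives $Z^2=-c^2$. Evaluating $\langle\{\gamma_\mu,\im\gamma(Z)\}\rangle$ gives $uZ=-cK$.

Suppose that $c\ne0$. Then $K$ lies in the span of $V$ and $\ell$, and $K^2=-u^2$. By (\ref{simple}) this forces $\ell^2=-1/u^2$. But (\ref{norm}) says that $V^2(1+u^2\ell^2)=1$, a contradiction. Hence $c=0$ and $Z=0$, that is,
\begin{equation}
W\cdot V=W\cdot\ell=0\,,\qquad W^2=1-\kappa v^2\,.\label{Wnorm}
\end{equation}
In particular $U$ has no components along $S^s$.

Define on $M'$ the tensor
\[
\widetilde U=\nabla\nabla b+\beta v(\kappa g'+P)\,.
\]
The derivative of (\ref{alg2}), computed in appendix B, is
\begin{equation}
\big[\gamma(\widetilde U_\mu)+\im v\,\gamma(\nabla_\mu F)\big]\epsilon=0\,.\label{dalg2}
\end{equation}
By (\ref{dalg}) and (\ref{dalg2}), the real vector $vU_\mu+u\widetilde U_\mu$ annihilates $\epsilon$. Therefore
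\begin{equation}
vU+u\widetilde U=0\,.\label{UU}
\end{equation}
The gradient of (\ref{Wnorm}) is $\widetilde UW=-\frac12v^2\nabla\kappa$, so that $UW=\frac12uv\nabla\kappa$. Comparing with (\ref{Ualg}), we see that $U$ annihilates the vector
\[
\zeta=vV-uW\,.
\]
It follows that $\zeta\cdot\nabla\kappa=2u^{-2}U(V,\zeta)=0$, and so $\zeta\cdot\dv U=0$ by (\ref{divU}).

On $M'$, equation (\ref{UU}) gives
\[
\nabla\zeta=2vU+(\beta-\alpha)uvP+\beta uv\kappa\,g'+\beta\,W\otimes V-\alpha\,V\otimes W\,.
\]
Since $U$ is traceless, we obtain
\begin{equation}
0=\dv(U\zeta)=2v|U|^2+(\beta-\alpha)\big[uv\,U\cdot P+U(V,W)\big]\,.
\end{equation}
The bracket vanishes, by (\ref{UP}) and $U(V,W)=\frac12uv\,V\cdot\nabla\kappa$. Thus $U=0$, and the lemma applies.

Now let $\dim M'=4$, so that $s+1=1/\beta$. We also have $\widetilde U=0$. The function $b$ cannot be constant on an open set: this would require $\kappa\ne0$ and $P=-\kappa g'$, whereas $P$ has rank at most two.

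If $\kappa\ne0$, the factor $X$ of section 2.2 is a warped product of a surface with $S^s$. On that surface, $\nabla\nabla b$ is $-\beta^2\kappa b$ times the metric, and $W^2=1-\beta^2\kappa b^2$. Hence all sectional curvatures of $X$ equal $\beta^2\kappa$, and we obtain the two AdS$\times$Sphere vacua.

If $\kappa=0$, we integrate $\nabla\nabla b=-\beta v\,\ell\otimes\ell$ as in the lemma. The result is
\[
h=h'+d\vec y^{\,2}-\beta^2\vec y^{\,2}\,\ell\otimes\ell\,,
\]
with $h'$ two-dimensional. By (\ref{data}), $h'$ is flat, and we obtain (\ref{wave}). This proves Theorem 2.

\section{The less-bubbling problem in $D=8$}

\subsection{General solution of the droplet equations}

For $(D,n)=(8,4)$ we have $\Delta=3$, and Theorem 2 rules out less-bubbling solutions. This can also be seen directly from the equations of \cite{lw}. Their droplet function, which we call $z$, satisfies $|z|<1$ and
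\begin{equation}
\partial_i^2z+y\,\partial_y\big(y^{-1}\partial_yz\big)=0\,,\qquad
(\partial_iz)^2+(\partial_yz)^2=y^{-2}(1-z^2)^2\,.\label{droplet}
\end{equation}
The equations of \cite{lvw} are the same, up to a factor of 2 in $z$.

Introduce the hyperbolic metric $\hat g=y^{-2}(dx_1^2+dx_2^2+dy^2)$, and set $z=\tanh\rho$. Then (\ref{droplet}) becomes
\begin{equation}
|\hat\nabla\rho|^2=1\,,\qquad\hat\nabla^2\rho=2\tanh\rho\,.
\end{equation}
The level sets of $\rho$ thus form an isoparametric family in the sense of Cartan \cite{cartan}. Bochner's formula, with $\Ric(\hat g)=-2\hat g$, gives
\[
|\hat\nabla\hat\nabla\rho|^2=2-2\,{\rm sech}^2\rho=2\tanh^2\rho\,.
\]
The Hessian annihilates $\hat\nabla\rho$. On the orthogonal 2-plane its squared norm is half the square of its trace, so it is a multiple of the metric there. Hence
\[
\hat\nabla\hat\nabla\rho=\tanh\rho\,(\hat g-d\rho^2)\,,\qquad
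\hat\nabla\hat\nabla\sinh\rho=\hat g\,\sinh\rho\,.
\]
The last equation is linear in $\sinh\rho$. A solution is fixed by its value and gradient at one point, and four independent solutions are $1/y$, $x_i/y$ and $(x_ix_i+y^2)/y$. On any connected open set, the general solution of (\ref{droplet}) is therefore
\begin{equation}
z=\frac H{\sqrt{H^2+y^2}}\,,\qquad H=c_0(x_ix_i+y^2)+c_ix_i+c_3\,,\qquad
c_ic_i-4c_0c_3=1\,.
\end{equation}
The condition on the constants is $|\hat\nabla\rho|=1$. At $y=0$, the regions $z=\pm1$ are separated by a circle if $c_0\ne0$ and by a line if $c_0=0$. These are the droplets of the vacua and of the plane wave.

\subsection{Turning on the second flux}

The $D=8$ ansatz of \cite{lw} initially contains two fluxes,
\[
F_{(4)}=f\wedge{\rm vol}(S^2)+\tilde f\wedge{\rm vol}(\widetilde S^2)\,,
\]
and $\tilde f$ is then set to zero. We show that this loses no solutions locally, under two non-degeneracy assumptions. The first is that $f$ and $\tilde f$ are not both null or zero. The second is that no non-zero vector tangent to the four-dimensional base annihilates $\eta$.

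Here (\ref{kse}) reads $\nabla_M\eta+\frac1{4\sqrt3}\Gamma(F_{(4)})\Gamma_M\eta=0$. After using the form equations, the contracted integrability condition makes $R_{MN}\Gamma^N\eta$ proportional to $\Gamma^N\Gamma(F_{(4)})\Gamma_M\Gamma(F_{(4)})\Gamma_N\eta$. The matrix $\Gamma(F_{(4)})\Gamma_M\Gamma(F_{(4)})$ has only one-gamma and five-gamma terms. The former give the Einstein equations \cite{lw}, so the latter must annihilate $\eta$.

For $M=\mu$, the five-gamma term is the product of the two sphere volume elements with the vector $\Gamma(f)\Gamma_\mu\Gamma(\tilde f)+\Gamma(\tilde f)\Gamma_\mu\Gamma(f)$. By the second assumption this vector vanishes. In two-component notation the condition is $f_{AB}\bar{\tilde f}_{A'B'}+\tilde f_{AB}\bar f_{A'B'}=0$. It says that $\tilde f$ and $*_4f$ are linearly dependent over the reals. Hence
\[
F_{(4)}=\cos\theta\,G+\sin\theta\,{*G}\,,\qquad G=f_0\wedge{\rm vol}(S^2)\,.
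\]
The equations $dF_{(4)}=0=d{*F_{(4)}}$ give $d\theta\wedge f_0=0=d\theta\wedge*_4f_0$. Since $f_0$ is not null, $\theta$ is constant.

A constant duality rotation preserves the field equations. It also preserves (\ref{kse}), if it is accompanied by a chiral rotation of $\eta$ through half the angle. Such a rotation removes $\tilde f$.

\section{Conclusions}

We have determined for which $(D,n)$ the pseudo-Killing spinors of \cite{lw} can support bubbling geometries of the form (\ref{ansatz}). For $\Delta\ne4$, a single spinor with $S\ne0$ forces the flux to be decomposable. Analytic collapse of the wrapped sphere, or the presence of a second sphere, then forces the flux to be parallel. In particular the less-bubbling spaces proposed for $D=8$ do not exist, and passing to the analogues of the $\frac14$- and $\frac18$-BPS ans\"atze does not help. Bubbling in this class occurs exactly for the pairs (\ref{critical}), which are those of type IIB and eleven-dimensional supergravity.

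Our results concern pseudo-supersymmetric solutions only, and do not exclude smooth solutions that have no pseudo-Killing spinor. Apart from section 6.2, we have not considered flux components that do not wrap the sphere. We have also not classified local solutions that have only one sphere and in which it never collapses. For these, equations (\ref{simple}) and (\ref{bochner}) still hold, but we do not know whether the flux must be parallel.

\appendix

\section{Derivation of the reduced spinor equations}

Let $I$ be the product of the $p$ gamma matrices along the sphere, and put ${\cal I}=\varpi I$. Since $\varpi^2=(-1)^{n(n+1)/2}$ and $I^2=(-1)^{p(p-1)/2}$, we have
\[
{\cal I}^2=(-1)^{p+1}\,,\qquad{\cal I}\,\Gamma_\mu=(-1)^p\,\Gamma_\mu{\cal I}\,.
\]
The matrices $\gamma_\mu=\im\Gamma_\mu{\cal I}$ thus satisfy $\gamma_\mu\gamma_\nu=\Gamma_\mu\Gamma_\nu$. In terms of them, the components of (\ref{kse}) along $M$ are (\ref{diff}).

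Let $\hat\nabla_j$ be the derivative on the unit sphere, in an orthonormal frame. The spin connection of (\ref{ansatz}) gives $\nabla_j=a^{-1}[\hat\nabla_j+\frac12\Gamma_j\Gamma(V)]$. Also $e_j\wedge F_{(n)}=0$ and $\Gamma(\iota_jF_{(n)})=\Gamma_j\Gamma(F_{(n)})$. The sphere components of (\ref{kse}) are therefore
\begin{equation}
\hat\nabla_j\eta=\tfrac12\Gamma_j{\cal N}\eta\,,\qquad
{\cal N}\eta=-\big[\Gamma(V)+u\,\Gamma(F){\cal I}\big]\eta\,,\label{twistor}
\end{equation}
where ${\cal N}=\frac2p\Gamma^j\hat\nabla_j$.

The first equation says that $\eta$ is a twistor spinor on each sphere. For $p\ge2$, twistor spinors on the unit sphere are sums of Killing spinors, and ${\cal N}^2=-1$ on them \cite{bfgk}. For $p=1$ this equation is our normalisation of the momentum.

The operator ${\cal N}$ anticommutes with $\Gamma_\mu$, and ${\cal N}{\cal I}=(-1)^{p-1}{\cal I}{\cal N}$. Hence $\sigma=-\im(-1)^p{\cal I}{\cal N}$ squares to one and commutes with $\gamma_\mu$ and $\nabla_\mu$. The second equation in (\ref{twistor}) becomes
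\[
\big[\gamma(V)-\im u\gamma(F)\big]\eta=\sigma\eta\,.
\]
We project on an eigenspace of $\sigma$, evaluate at a fixed point of the sphere, and decompose into irreducible modules of the $\gamma_\mu$. This gives Dirac spinors on $M$. For $\sigma=1$ they satisfy (\ref{alg}). For $\sigma=-1$ we reverse the signs of $\gamma_\mu$ and $F$, which preserves (\ref{diff}) and the field equations.

\section{Derivation of the spinor identities}

\head{Algebraic facts.}For a unit time-like vector $e$, one of the forms $\pm\langle\ ,\im\gamma(e)\ \rangle$ is positive definite. The operator $\im\gamma(e)$ is a self-adjoint involution for this form. Thus $|S|\le|K\cdot e|$ for every such $e$, and $K\cdot e\ne0$ if $\epsilon\ne0$. It follows that $K$ is causal, and time-like when $S\ne0$.

If $K\propto e_0+e_1$ is null, then $K^2$ is a non-zero multiple of the squared norm of $(1-\gamma_0\gamma_1)\epsilon$. Hence $\gamma(K)\epsilon=0$.

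If $\gamma(X)\epsilon=0$ for a real vector $X$, then $0=\langle\{\gamma_\mu,\gamma(X)\}\rangle=2SX_\mu$. Thus $X=0$ when $S\ne0$.

\head{Bilinears.}For a constant element $X$ of the Clifford algebra, equations (\ref{alg}) and (\ref{diff}) and their adjoints give
\begin{align}
u\langle[X,\im\gamma(F)]\rangle&=\langle\{X,\gamma(V)\}\rangle\,,\label{b1}\\
u\langle\{X,\im\gamma(F)\}\rangle&=\langle[X,\gamma(V)]\rangle-2\langle X\rangle\,,\label{b2}\\
\nabla_\mu\langle X\rangle&=\tfrac\im2\big\langle\alpha\{X,\gamma(\iota_\mu F)\}-\beta[X,\gamma(e_\mu\wedge F)]\big\rangle\,.\label{b3}
\end{align}

Equation (\ref{b1}) with $X=\gamma_\mu$ is $uF_{\mu\nu}K^\nu=SV_\mu$. Equation (\ref{b3}) with $X=1$ is $\partial_\mu S=\alpha F_{\mu\nu}K^\nu$. Hence $S/u$ is constant, and we set $S=u$.

Equation (\ref{b3}) with $X=\gamma_\nu$ gives the second identity in (\ref{bil1}). Equation (\ref{b2}) with $X=\gamma_{\mu\nu}$ gives the first identity in (\ref{bil2}), on using $\{\gamma_{\mu\nu},\gamma(F)\}=F^{\rho\sigma}\gamma_{\mu\nu\rho\sigma}-2F_{\mu\nu}$.

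For the remaining identity, define the 3-form
\[
C_{\mu\nu\rho}=F_\mu{}^\sigma\langle\gamma_{\sigma\nu\rho}\rangle+\hbox{cyclic}\,.
\]
Take $X=\gamma_{\nu\rho}$ in (\ref{b3}) and sum cyclically. The anticommutator contributes $2C$ and the commutator contributes $4C$, so $dY=-(\alpha-2\beta)C$. Equation (\ref{b1}) with $X=\gamma_{\mu\nu\rho}$ gives $uC=-V\wedge Y$. This completes (\ref{bil2}).

\head{Derivative of the first algebraic equation.}Differentiating (\ref{alg}) gives
\begin{equation}
\Big(\gamma(\nabla_\mu V)-\im\alpha V_\mu\gamma(F)-\im u\gamma(\nabla_\mu F)
+\big[\gamma(V)-\im u\gamma(F),{\cal A}_\mu\big]\Big)\epsilon=0\,,\label{b4}
\end{equation}
where
\begin{align*}
[\gamma(V),{\cal A}_\mu]&=\im\alpha\,\gamma(V\wedge\iota_\mu F)-\im\beta\,\gamma(V\wedge e_\mu\wedge F)\,,\\
[\gamma(F),{\cal A}_\mu]&=\im\alpha\,\gamma(P_\mu)+\im\beta\,\gamma(F\wedge\iota_\mu F)\,.
\end{align*}
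When $F=V\wedge\ell$, the terms with $\beta$ vanish and $V\wedge\iota_\mu F=V_\mu F$. Then (\ref{b4}) is (\ref{dalg}).

Suppose instead that $V=0$ on an open set. Contracting (\ref{b4}) with $\gamma^\mu$ and using (\ref{maxwell}) gives $\beta\gamma(F\wedge F)\epsilon=\alpha\kappa\epsilon$. The square of (\ref{alg}) gives $\gamma(F\wedge F)\epsilon=-(\kappa+u^{-2})\epsilon$. Hence $u^2\kappa=-\beta/(\alpha+\beta)$, as stated in section 3.1.

\head{Derivative of the second algebraic equation.}The operator $\widetilde{\cal N}$ anticommutes with ${\cal A}_\mu$. Differentiating (\ref{alg2}) therefore gives
\[
\big(\nabla_\mu{\cal B}+\{{\cal B},{\cal A}_\mu\}\big)\epsilon=0\,.
\]
Since $\iota_WF=0$ and $F\wedge F=0$, both $\gamma(W)$ and $\gamma(F)$ anticommute with $\gamma(\iota_\mu F)$. Moreover
\[
\{\gamma(W),\gamma(e_\mu\wedge F)\}=2W_\mu\gamma(F)\,,\qquad
\{\gamma(F),\gamma(e_\mu\wedge F)\}=2\kappa\gamma_\mu+2\gamma(P_\mu)\,.
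\]
Thus
\[
\{{\cal B},{\cal A}_\mu\}=-\im\beta W_\mu\gamma(F)+\beta v\big[\kappa\gamma_\mu+\gamma(P_\mu)\big]\,.
\]
The first term cancels the derivative of $v$ in $\nabla_\mu{\cal B}$, and what remains is (\ref{dalg2}).

\end{document}
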